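\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,stmaryrd,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Iq}{\mathcal{A}_Q}
\newcommand{\xii}{\bm{\xi}}
\newcommand{\ro}{\bm{\rho}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\osc}{\operatorname{osc}}
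\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pt}[1]{\llbracket #1\rrbracket}
\newcommand{\res}{\mathbin{\vrule height 7pt width .4pt depth 0pt
  \vrule height .4pt width 5pt depth 0pt}}

\title[Gradient $L^p$ estimates from a reverse H\"older inequality]
{Area minimizing currents: gradient $L^p$ estimates\\
from a reverse H\"older inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the gradient $L^p$ estimate of De Lellis and Spadaro
for area minimizing currents in a Riemannian manifold, in every dimension,
codimension and multiplicity. A single comparison shows that the tilt of the
tangent planes satisfies a reverse H\"older inequality, and Gehring's method
turns this into higher integrability with respect to the mass. The resulting
bound also controls the nongraphical part of the current, so Almgren's strong
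excess estimate and strong approximation theorem follow at once. The proof
needs no Dir-minimizing functions, no compactness argument and no almost
projections.
\end{abstract}

\maketitle

\section{Foreword: the approximation step in Almgren's program}

By a theorem of Almgren \cite{Alm}, the interior singular set of an
$m$-dimensional area minimizing integral current has dimension at most $m-2$.
Both his proof and the shorter one of De Lellis and Spadaro \cite{DS3,DS4,DS5}
replace a current which is close to a plane of multiplicity $Q$ with the graph
of a Lipschitz $Q$-valued function, making errors which are superlinear in the
excess. In \cite{DS3} this approximation is derived from the main theorem of
that paper, the \emph{gradient $L^p$ estimate} for the density of the excess.
The present note gives a simpler proof of both results.

\subsection{The known proof in outline}
After a first Lipschitz approximation, the argument of \cite{DS3} has four
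stages.
\begin{itemize}
\item[(1)] Concentration compactness and a patching construction show that the
approximation is close to a Dir-minimizing $Q$-valued function.
\item[(2)] Dir-minimizers are shown to have higher integrable gradient. With
(1), this gives a weak estimate for the excess of the current over small sets.
\item[(3)] A covering argument upgrades the weak estimate to an $L^p$ bound on
the region where the density of the excess is at most $1$.
\item[(4)] The remaining region is handled with a second competitor. It is built
by convolution and by Almgren's almost projections $\ro^\star_\delta$, whose
construction is a long combinatorial argument.
\end{itemize}
The extensions to other classes of currents in \cite{DSS,DHMS,Res} are modelled
on this scheme, and recent work such as \cite{KW} still refers to \cite{Alm} or
\cite{DS3} for the approximation theorem.

\subsection{What is new and what is borrowed}
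Two observations allow us to drop (1), (2) and (4). First, a reverse H\"older
inequality tolerates the loss of a constant factor in the comparison of
energies. It can therefore be proved for the current itself, with a crude
competitor and without linearizing (Proposition~\ref{p:RH}). Second, we apply
Gehring's method to the tilt $|\vec T-\vec\pi_0|$ and the measure $\|T\|$,
rather than to the density of the excess and the Lebesgue measure. The tilt is
bounded, so no region has to be left out and treated afterwards.

The individual tools are known. Section~\ref{s:lip} reproves, in the form we
need, the first Lipschitz approximation of \cite[Section~3]{DS3}, which rests on
the BV estimate for slices of Jerrard--Soner and Ambrosio--Kirchheim
\cite{JS,AK}. Our competitor is the usual one in Caccioppoli's inequality for
quasi-minima \cite{GG}, composed with Almgren's Lipschitz retraction. The
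retraction is used in a similar way for Dir-minimizers in
\cite[Proposition~6.2]{DS3}, and we glue the competitor to the current with the
isoperimetric inequality, as is done in \cite[Section~5]{DS3}. The level set
argument of Section~\ref{s:Lp} goes back to Gehring \cite{Geh} and
Giaquinta--Modica \cite{GM}; stage (3) is another instance of it. The closest
precedent for our order of steps is the work of Hirsch and Spolaor
\cite[Section~4]{HS}. They obtain higher integrability from a variant of
Gehring's lemma and deduce the strong approximation from it. Their theorem
concerns stationary Lipschitz graphs with $Q=2$, and both restrictions are used
in its proof.

No result of \cite{DS3} is used below. We do not reprove its harmonic
approximation and persistence theorems \cite[Theorems~2.6 and~2.7]{DS3}, nor the
later steps \cite{DS4,DS5} of the partial regularity theorem.

\section{Introduction}

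\subsection{Higher integrability of the tilt}
We write $B_r(x)\subset\R^m$ and $\bB_r(q)\subset\R^{m+n}$ for open balls and
set $\bC_r(x):=B_r(x)\times\R^n$, dropping the center when it is $0$. The map
$\p$ is the orthogonal projection onto $\pi_0=\R^m\times\{0\}$, a plane oriented
by $\vec\pi_0=e_1\wedge\dots\wedge e_m$, and $\omega_m:=|B_1|$. For currents we
follow \cite{Sim}. Constants depend only on $m,n,\bar n,Q$, unless a subscript
indicates a further parameter.

\begin{assumption}\label{a:base}
$\Sigma\subset\R^{m+n}$ is the graph of a $C^2$ map
$\Psi:\R^m\times\R^{\bar n}\to\R^{n-\bar n}$ with $\|D\Psi\|_0\le1$, and its
second fundamental form satisfies $\bA:=\|A_\Sigma\|_0\le1$. The
$m$-dimensional integral current $T$ has compact support in $\Sigma$. For a
cylinder $\bC_{4r}(x)$ with $r\le1$ and an integer $Q\ge1$,
\[
\p_\sharp\big(T\res\bC_{4r}(x)\big)=Q\pt{B_{4r}(x)},\qquad
\partial T\res\bC_{4r}(x)=0 .
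\]
We call $T$ \emph{area minimizing} if $\mass(T)\le\mass(T+\partial S)$ whenever
$S$ is an integral current supported in $\Sigma\cap\bC_{4r}(x)$.
\end{assumption}

This contains the setting of \cite{DS3}, where $\|D\Psi\|_0$ and $\bA$ are
required to be small. The assumption and the minimality pass to smaller
cylinders. Rescaling $\bC_{4r}(x)$ to $\bC_4$ preserves them and replaces $\bA$
with $r\bA$.

\begin{definition}[Excess and tilt]
The \emph{tilt} of $T$ is the function $\tau:=|\vec T-\vec\pi_0|\in[0,2]$. For
Borel sets $U\subset B_{4r}(x)$ put
\[
\be_T(U):=\|T\|(U\times\R^n)-Q|U|=\frac12\int_{U\times\R^n}\tau^2\,d\|T\|,
\qquad
\bt_T(U):=\int_{U\times\R^n}\tau\,d\|T\| .
\]
Both measures are extended by zero outside $B_{4r}(x)$, and the subscript is
usually omitted. We also set
\[
\bE(T,\bC_s(y)):=\frac{\be(B_s(y))}{|B_s|},\qquad
\bE_1(T,\bC_s(y)):=\frac{\bt(B_s(y))}{|B_s|},\qquad
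\bd(y):=\limsup_{s\downarrow0}\bE(T,\bC_s(y)).
\]
\end{definition}

The two expressions for $\be$ agree because
$\tau^2=2-2\langle\vec T,\vec\pi_0\rangle$. Since $\tau\le2$, we have
$\be\le\bt$.

\begin{theorem}[Higher integrability of the tilt]\label{t:tilt}
There are $p\in\,]1,2[$ and $C>0$ such that every area minimizing $T$ satisfying
Assumption~\ref{a:base} in $\bC_4$ obeys, with $E:=\bE(T,\bC_4)$,
\begin{equation}\label{e:tilt}
\int_{\bC_2}\tau^{2p}\,d\|T\|\le C\,E\,(E+\bA^2)^{p-1}
\le C\,E^{p-1}(E+\bA^2).
\end{equation}
\end{theorem}

H\"older's inequality then yields the main theorem of \cite{DS3} (Theorem~2.3
there), together with Almgren's strong excess estimate \cite[Theorem~7.1]{DS3}.

\begin{theorem}[Gradient $L^p$ estimate and strong excess estimate]\label{t:Lp}
Let $T$, $E$ and $p$ be as in Theorem~\ref{t:tilt} and let $\gamma:=1-1/p$. Then
\begin{gather}
\int_{\{\bd\le1\}\cap B_2}\bd^{\,p}\le C\,E^{p-1}(E+\bA^2),\label{e:Lp}\\
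\be(U)\le C\,(E^\gamma+|U|^\gamma)(E+\bA^2)
\qquad\text{for all Borel sets }U\subset B_2 .\label{e:strong}
\end{gather}
\end{theorem}

\subsection{Strong approximation}
Let $\Iq(\R^k)$ be the space of unordered $Q$-tuples $P=\sum_i\pt{P_i}$ of
points of $\R^k$, with the metric
$\cG(P,P')^2=\min_\pi\sum_i|P_i-P'_{\pi(i)}|^2$, where $\pi$ runs over
permutations. For a $Q$-valued map $f$ we set
$\osc(f):=\inf_y\sup_x\cG(f(x),Q\pt y)$, and $\bG_f$ is the current carried by
its graph. The next statement is \cite[Theorem~2.4]{DS3}.

\begin{theorem}[Almgren's strong approximation]\label{t:approx}
There are $\beta,\varepsilon,C>0$ for which the following holds. Let $T$ be area
minimizing and satisfy Assumption~\ref{a:base} in $\bC_{4r}(x)$, with
$E:=\bE(T,\bC_{4r}(x))<\varepsilon$. Then there are a map
$f:B_r(x)\to\Iq(\R^n)$ with graph in $\Sigma$ and a relatively closed set
$K\subset B_r(x)$ such that $\bG_f=T$ on $K\times\R^n$ and
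\begin{gather}
\Lip(f)\le CE^\beta,\qquad
\osc(f)\le C\bh+C(E^{1/2}+r\bA)\,r,\label{e:a1}\\
|B_r(x)\setminus K|\le CE^\beta(E+r^2\bA^2)\,r^m,\label{e:a2}\\
\Big|\be(B_s(x))-\frac12\int_{B_s(x)}|Df|^2\Big|
\le CE^\beta(E+r^2\bA^2)\,r^m\qquad\forall\,s\in\,]0,r].\label{e:a3}
\end{gather}
Here $\bh$ is the diameter of the projection of $\spt T\cap\bC_{4r}(x)$ onto
$\pi_0^\perp$.
\end{theorem}

\subsection{Background and notation}\label{ss:back}
From the theory of currents we need slicing and the isoperimetric inequality
\cite[Theorem~30.1]{Sim}: for $m\ge2$, a compactly supported integral
$(m-1)$-cycle $Y$ in $\R^{m+n}$ bounds a compactly supported integral current of
mass at most $C\mass(Y)^{m/(m-1)}$. About $Q$-valued maps we need four basic
facts, none of which involves minimality.

\begin{itemize}
\item[(Q1)] There are Lipschitz maps $\xii:\Iq(\R^k)\to\R^N$ and
$\ro:\R^N\to\Iq(\R^k)$, with $N=N(Q,k)$, such that $\ro\circ\xii$ is the
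identity \cite[Theorem~2.1]{DS1}. (Our $\ro$ is Almgren's retraction followed by
$\xii^{-1}$.)
\item[(Q2)] A Lipschitz map $u$ from a subset of $\R^m$ to $\Iq(\R^k)$ has an
extension to $\R^m$ for which $\Lip(u)$ and the quantities
$\sup\cG(u,Q\pt y)$, $y\in\R^k$, grow at most by a factor $C$
\cite[Theorem~1.7]{DS1}.
\item[(Q3)] A Lipschitz map $u=\sum_i\pt{u_i}$ is differentiable a.e.\ and
satisfies the chain rule \cite[Theorem~1.13 and Proposition~1.12]{DS1}. The
quantity $|Du|=(\sum_i|Du_i|^2)^{1/2}$ is a.e.\ comparable to the pointwise
Lipschitz constant. In particular $|D(\xii\circ u)|\le C|Du|$, and
$|D(\ro\circ G)|\le C|DG|$ for Lipschitz $G$. On a ball,
$\Lip(u)\le C\|Du\|_\infty$.
\item[(Q4)] If $f$ is Lipschitz on a closed ball $\overline B$, then $\bG_f$ is
an integral current whose boundary is the graph of $f|_{\partial B}$. Integrals
with respect to $\|\bG_f\|$ are given by the area formula on each sheet, with
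Jacobian $J(Df_i)=\det(I+Df_i^TDf_i)^{1/2}$
\cite[Proposition~1.4, Corollary~1.11 and Theorem~2.1]{DS2}.
\end{itemize}

For bounded matrices $D$ we have $J(D)-1=\frac12|D|^2+O(|D|^4)$ and
$J(D)-1\ge c|D|^2$. The tilt of the $i$-th sheet is at least $|Df_i|/J(Df_i)$,
as one sees from the components of its orienting $m$-vector with exactly one
vertical index. Hence, if $\Lip(f)$ is at most a dimensional constant and $U$ is
a Borel set,
\begin{gather}
C^{-1}\int_U|Df|^2\le\be_{\bG_f}(U)\le C\int_U|Df|^2,\qquad
\int_U|Df|\le\bt_{\bG_f}(U),\label{e:graph}\\
\Big|\be_{\bG_f}(U)-\frac12\int_U|Df|^2\Big|\le C\int_U|Df|^4 .\label{e:taylor}
\end{gather}

Finally, the \emph{lift} to $\Sigma$ of an $\Iq(\R^{\bar n})$-valued map $u$ is
$\hat u(x):=\sum_i\pt{(u_i(x),\Psi(x,u_i(x)))}$. Set
\[
\vartheta(x,P):=\Big(\sum_i|D_x\Psi(x,P_i)|^2\Big)^{1/2}
\qquad\text{for }(x,P)\in\R^m\times\Iq(\R^{\bar n}).
\]
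Since $\|D^2\Psi\|_0\le C\bA$, we have $\Lip(\vartheta)\le C\bA$. If $u$ is
Lipschitz, the chain rule and $\|D\Psi\|_0\le1$ give
\begin{equation}\label{e:lift}
C^{-1}|D\hat u|\le|Du|+\vartheta(\cdot,u)\le C|D\hat u|\qquad\text{a.e.}
\end{equation}
If $u$ is defined on $B_3$, comparing $\vartheta(x,P)$ with $\vartheta(z,u(z))$
and averaging in $z$ yields
\begin{equation}\label{e:theta}
\vartheta(x,P)\le C\int_{B_3}|D\hat u|
+C\bA\Big(1+\sup_{z\in B_3}\cG(P,u(z))\Big)
\qquad\forall\,x\in B_3,\ P\in\Iq(\R^{\bar n}).
\end{equation}

\section{Lipschitz approximation}\label{s:lip}

In this section $T$ need not be area minimizing.

\begin{proposition}[First approximation]\label{p:lip}
Let $T$ satisfy Assumption~\ref{a:base} in $\bC_4$. Suppose that
$0<\lambda\le\frac1{20}$ and $E:=\bE(T,\bC_4)\le\lambda^{m+2}$, and consider the
relatively closed set
\[
K:=\big\{x\in B_3:\ \be(B_r(x))\le\lambda^2|B_r|\ \text{ for all }r>0\big\}.
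\]
Then there is a Lipschitz map $u:B_3\to\Iq(\R^{\bar n})$ whose lift $f=\hat u$
has these properties:
\begin{itemize}
\item[(i)] $\bG_f=T$ on $K\times\R^n$, and $|B_3\setminus K|\le CE/\lambda^2$;
\item[(ii)] $\Lip(f)\le C\lambda$;
\item[(iii)] $\int_{B_3}|Df|^2\le CE$ and
$\int_{B_3}|Df|\le\bt(B_4)+CE/\lambda$;
\item[(iv)] $\osc(f)\le C\bh+C(E^{1/2}+\bA)$, with $\bh$ as in
Theorem~\ref{t:approx}.
\end{itemize}
\end{proposition}

\begin{proof}
The weak $L^1$ bound for the maximal function and the differentiation theorem
for measures give
\begin{equation}\label{e:K}
|B_3\setminus K|\le5^m\lambda^{-2}\be(B_4)\le\omega_m(20\lambda)^m,
\qquad \be(U)\le\lambda^2|U|\quad\text{for Borel }U\subset K .
\end{equation}

\emph{Step 1. The slices.} For a.e.\ $x\in B_4$ the slice
$\langle T,\p,x\rangle$ can be identified with a finite sum $T_x$ of Dirac
masses in $\R^n$, with integer weights adding up to $Q$. Moreover
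\[
\int\varphi(x)\,T_x(\psi)\,dx=T\big(\varphi(x)\psi(y)\,dx\big),\qquad
\int_U\mass(T_x)\,dx\le Q|U|+\be(U)
\]
for $\varphi\in C_c^\infty(B_4)$, $\psi\in C^\infty(\R^n)$ and Borel
$U\subset B_4$; see \cite[4.3.2 and 4.3.8]{Fed}. By \eqref{e:K},
$\mass(T_x)<Q+1$ for a.e.\ $x\in K$. For such $x$ no weight is negative, that
is, $T_x\in\Iq(\R^n)$.

Let $\psi$ be smooth and $1$-Lipschitz and put $\Phi(x):=T_x(\psi)$. Let
$\zeta_j$ be the wedge product of the $dx^i$ with $i\ne j$, signed so that
$dx^j\wedge\zeta_j=dx$. From $\partial T(\varphi\psi\zeta_j)=0$ we get
\[
\Big|\int\Phi\,\partial_j\varphi\,dx\Big|
=\big|T(\varphi\,d\psi\wedge\zeta_j)\big|\le\int|\varphi|\,d\bt,
\]
because $d\psi\wedge\zeta_j$ has norm at most $1$ and vanishes on $\vec\pi_0$.
Thus $\Phi\in BV(B_4)$ and $|D\Phi|\le m\,\bt$. By Cauchy--Schwarz,
$\bt(U)^2\le2\be(U)(Q|U|+\be(U))$, so
$|D\Phi|(B_r(x)\cap B_4)\le C\lambda r^m$ for all $x\in K$ and $r>0$. Summing
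the Poincar\'e inequality over the convex sets $B_r(x)\cap B_4$ and
$B_r(x')\cap B_4$ with $r=2^{1-k}|x-x'|$, $k\ge0$, we obtain as usual
\begin{equation}\label{e:W1}
|T_x(\psi)-T_{x'}(\psi)|\le C\lambda|x-x'|
\end{equation}
whenever $x,x'\in K$ are Lebesgue points of $\Phi$. Using a countable dense
family of $\psi$'s, we find $K'\subset K$ of full measure on which
$T_x\in\Iq(\R^n)$, the slices are supported in $\spt T$, and \eqref{e:W1} holds
for every $1$-Lipschitz $\psi$.

Write $T_x=\sum_i\pt{P_i}$ and $T_{x'}=\sum_j\pt{P'_j}$, and let $t$ exceed the
right hand side of \eqref{e:W1}. Given a nonempty set $I$ of indices, test
\eqref{e:W1} with $\psi=(t-\dist(\cdot,\{P_i\}_{i\in I}))_+$. We get
$T_{x'}(\psi)>t(\#I-1)$, so at least $\#I$ of the points $P'_j$ lie within
distance $t$ of $\{P_i\}_{i\in I}$. Hall's marriage theorem now matches the two
$Q$-tuples within distance $t$. Hence $\cG(T_x,T_{x'})\le C\lambda|x-x'|$ on
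$K'$.

\smallskip
\emph{Step 2. The extension.} As $\spt T\subset\Sigma$, on $K'$ we have
$T_x=\hat u(x)$ for a map $u$ with $\Lip(u)\le C\lambda$. Extend $u$ by (Q2) and
set $f:=\hat u$, so that $\Lip(f)\le C$. Almost all slices of the integer
rectifiable current $(T-\bG_f)\res(K\times\R^n)$ vanish. By the area formula,
this current is concentrated on $Z\times\R^n$ for a Lebesgue null set
$Z\subset K$. But $Z\times\R^n$ is negligible for $\|\bG_f\|$ and, by
\eqref{e:K}, for $\|T\|$. Together with \eqref{e:K}, this proves (i).

By (i), \eqref{e:graph} and \eqref{e:K}, $|Df|\le C\lambda$ a.e.\ on $K$. So
$\vartheta(\cdot,u)\le C\lambda$ a.e.\ on $K$, by \eqref{e:lift}. The function
$\vartheta(\cdot,u)$ is $C$-Lipschitz, and by \eqref{e:K} each ball of radius
$21\lambda$ contained in $B_3$ meets $K$ in a set of positive measure. Therefore
$\vartheta(\cdot,u)\le C\lambda$ on all of $B_3$, and \eqref{e:lift} gives (ii).
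For (iii), use \eqref{e:graph} on $K$, and use (i) and (ii) on $B_3\setminus K$.

For (iv), let $y$ be one of the points of $u(z)$ for some $z\in K'$. Then
$\cG(u,Q\pt y)\le C\bh$ on $K'$, hence on $B_3$ by (Q2). By \eqref{e:theta} and
(iii), $|D_x\Psi(\cdot,y)|\le C(E^{1/2}+\bA+\bh)$ on $B_3$. Consequently
$\cG(f,Q\pt{(y,\Psi(0,y))})\le C(E^{1/2}+\bA+\bh)$ on $B_3$.
\end{proof}

\section{The reverse H\"older inequality}\label{s:RH}

This is the only section in which minimality is used directly. We compare $T$
with a graph which becomes (the lift of) a constant after a thin annulus.

\begin{proposition}[Reverse H\"older inequality]\label{p:RH}
For each $\eta>0$ there is $C_\eta$ such that every area minimizing $T$
satisfying Assumption~\ref{a:base} in $\bC_{4r}(x)$ obeys
\begin{equation}\label{e:RH}
\bE(T,\bC_r(x))\le\eta\,\bE(T,\bC_{4r}(x))
+C_\eta\,\bE_1(T,\bC_{4r}(x))^2+C\,r^2\bA^2 .
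\end{equation}
\end{proposition}

\begin{proof}
We may take $x=0$ and $r=1$. Put $E:=\bE(T,\bC_4)$ and $E_1:=\bE_1(T,\bC_4)$,
and recall that $E\le E_1$. It suffices to show that, for all $\sigma>0$ below a
dimensional constant,
\begin{equation}\label{e:goal}
\be(B_1)\le C\sigma E+C_\sigma E_1^2+C\bA^2 .
\end{equation}
If $E>\sigma^{2m}$, then $\be(B_1)\le CE\le C\sigma^{-2m}E_1^2$ and we are done.
So assume $E\le\sigma^{2m}$, and let $u$, $f$, $K$ be given by
Proposition~\ref{p:lip} with $\lambda=\frac1{20}$. Then $\Lip(f)\le C$ and
\begin{equation}\label{e:f}
\int_{B_3}|Df|^2\le CE,\qquad\int_{B_3}|Df|\le CE_1,\qquad
\|T-\bG_f\|(\bC_3)\le C|B_3\setminus K|+\be(B_3)\le CE .
\end{equation}

\emph{Step 1. Choice of a radius.} The current $T-\bG_f$ has no boundary in
$\bC_3$. By slicing and Fubini's theorem there is $s\in\,]2,3[$ such that
$Y:=\partial\big((T-\bG_f)\res\bC_s\big)$ is an integral cycle and
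\begin{equation}\label{e:s}
\mass(Y)\le CE,\qquad\int_{B_s\setminus B_{s-\sigma}}|Df|^2\le C\sigma E .
\end{equation}
The isoperimetric inequality gives a compactly supported integral current $R$
with
\begin{equation}\label{e:R}
\partial R=Y,\qquad\mass(R)\le CE^{1+1/m}\le C\sigma E .
\end{equation}
(If $m=1$, then $\mass(Y)<1$ forces $Y=0$, and we take $R=0$.)

\smallskip
\emph{Step 2. The competitor.} Let $F:=\xii\circ u$ and let $\bar F$ be its mean
on $B_3$, so that $|DF|\le C|Df|\le C$. Morrey's inequality and \eqref{e:f} give
\begin{equation}\label{e:sup}
\|F-\bar F\|_{L^\infty(B_3)}\le C\|DF\|_{L^{2m}(B_3)}\le CE^{1/(2m)}\le C\sigma .
\end{equation}
For some $q>2$, the Sobolev--Poincar\'e inequalities and \eqref{e:f} also give
$\|F-\bar F\|_{L^q}\le CE^{1/2}$ and $\|F-\bar F\|_{L^1}\le CE_1$.
Interpolating and using Young's inequality,
\begin{equation}\label{e:L2}
\int_{B_3}|F-\bar F|^2\le\sigma^3E+C_\sigma E_1^2 .
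\end{equation}
On $\overline B_s$ define
\[
\chi(x):=\sigma^{-1}(|x|-s+\sigma)_+,\qquad
v:=\ro\circ\big(\bar F+\chi\,(F-\bar F)\big),\qquad g:=\hat v .
\]
The graph of $g$ lies in $\Sigma$, and $g=f$ on $\partial B_s$. By (Q3),
\[
|Dv|\le C|Df|\,\mathbf 1_{B_s\setminus B_{s-\sigma}}+C\sigma^{-1}|F-\bar F| .
\]
In view of \eqref{e:sup}, $\Lip(g)\le C$ \emph{independently of $\sigma$}. Again
by \eqref{e:sup}, $\cG(v(x),u(z))\le C$ for all $x$ and $z$, so \eqref{e:theta}
and \eqref{e:f} give $\vartheta(\cdot,v)\le C(E_1+\bA)$. Combining these bounds
with \eqref{e:lift}, \eqref{e:s} and \eqref{e:L2}, we arrive at
\begin{equation}\label{e:g}
\int_{B_s}|Dg|^2\le C\sigma E+C_\sigma E_1^2+C\bA^2 .
\end{equation}

\smallskip
\emph{Step 3. The comparison.} By (Q4) and \eqref{e:R}, the current
$\bG_g+R-T\res\bC_s$ is a compactly supported integral cycle. It therefore
bounds an integral current $W$, for instance a cone. Let $x^*$ be the point of
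$\overline B_s$ nearest to $x$. The map
$\Lambda(x,y,z):=(x^*,y,\Psi(x^*,y))$ is a $C$-Lipschitz retraction of
$\R^m\times\R^{\bar n}\times\R^{n-\bar n}$ onto $\Sigma\cap\overline{\bC}_s$.
Hence $S:=\Lambda_\sharp W$ is supported in $\Sigma\cap\bC_4$ and
$\partial S=\bG_g+\Lambda_\sharp R-T\res\bC_s$. The inequality
$\mass(T)\le\mass(T+\partial S)$ implies
$\|T\|(\bC_s)\le\mass(\bG_g)+C\mass(R)$. Subtracting $Q|B_s|$ and using
\eqref{e:graph},
\[
\be(B_1)\le\be(B_s)\le C\int_{B_s}|Dg|^2+C\mass(R).
\]
Now \eqref{e:goal} follows from \eqref{e:R} and \eqref{e:g}.
\end{proof}

\section{The gradient $L^p$ estimate}\label{s:Lp}

\subsection{Proof of Theorem~\ref{t:tilt}}
We may assume $E>0$. Let $\lambda_0:=C_0(E+\bA^2)^{1/2}$, where $C_0\ge1$ is a
large dimensional constant fixed below. Let $\phi(x):=\min\{1,(3-|x|)_+\}$,
which we also regard as a function on $\R^{m+n}$.

\smallskip
\emph{Step 1. Level sets.} We claim that there is $c\in\,]0,1[$ such that, for
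all $\lambda\ge\lambda_0$,
\begin{equation}\label{e:level}
\int_{\{\tau>2\lambda\}}\phi\,\tau^2\,d\|T\|
\le C\lambda\int_{\{\tau>c\lambda\}}\phi\,\tau\,d\|T\|
+CE\Big(\frac E{\lambda^2}\Big)^{1/m}.
\end{equation}
Since $\tau\le2$, we can assume $\lambda<1$. Let $\Gamma$ be the set of
$x\in B_3$ such that $\be(B_r(x))\ge\lambda^2|B_r|$ for some $r>0$. Almost every
$q\in\bC_3$, with respect to $\|T\|$, has density at least $1$ and is a Lebesgue
point of $\tau^2$. At such a point
\[
\liminf_{r\downarrow0}\frac{\be(B_r(\p(q)))}{|B_r|}
\ge\lim_{r\downarrow0}\frac1{2|B_r|}\int_{\bB_r(q)}\tau^2\,d\|T\|
\ge\frac{\tau(q)^2}2 .
\]
Thus $\{\tau>2\lambda\}\cap\bC_3$ is contained in $\Gamma\times\R^n$ up to a
$\|T\|$-null set.

For $x\in\Gamma$ let $r_x$ be the largest radius with
$\be(B_{r_x}(x))\ge\lambda^2|B_{r_x}|$. Then
\begin{equation}\label{e:stop}
r_x\le\varrho:=4(E/\lambda^2)^{1/m},\qquad
\be(B_t(x))\le\lambda^2|B_t|\quad\forall\,t>r_x .
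\end{equation}
If $C_0$ is large, then $\varrho\le\frac14$, so Proposition~\ref{p:RH} applies
in $\bC_{4r_x}(x)$. With $\eta=\frac14$ it gives
\[
\lambda^2\le\tfrac14\lambda^2+C\,\bE_1(T,\bC_{4r_x}(x))^2+C\bA^2 .
\]
We fix $C_0$ so large that the last term is at most $\frac14\lambda^2$. Then
$\bt(B_{4r_x}(x))\ge c'\lambda|B_{4r_x}|$ for a dimensional $c'\in\,]0,1[$. By
\eqref{e:stop}, $\|T\|(\bC_{4r_x}(x))\le(Q+1)|B_{4r_x}|$. So, for
$c:=c'/(2Q+2)$, the set $\{\tau\le c\lambda\}$ accounts for at most half of this
lower bound, and
\begin{equation}\label{e:ball}
\lambda\,r_x^m\le C\int_{\bC_{4r_x}(x)\cap\{\tau>c\lambda\}}\tau\,d\|T\| .
\end{equation}

By the $5r$-covering theorem there are disjoint balls $B^i=B_{4r_i}(x_i)$, with
$x_i\in\Gamma$ and $r_i=r_{x_i}$, such that the concentric balls $5B^i$ cover
$\Gamma$. We have $\sup_{5B^i}\phi\le\inf_{B^i}\phi+24\varrho$, and
$\be(5B^i)\le C\lambda^2r_i^m$ by \eqref{e:stop}. The left hand side of
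\eqref{e:level} is therefore at most
\[
2\sum_i\be(5B^i)\sup_{5B^i}\phi
\le C\sum_i\lambda^2r_i^m\inf_{B^i}\phi+C\varrho\sum_i\lambda^2r_i^m .
\]
We estimate the first sum by \eqref{e:ball}. The second is at most
$C\sum_i\be(B^i)\le CE$, by the definition of $r_i$. This proves
\eqref{e:level}.

\smallskip
\emph{Step 2. Integration.} Let $0<\alpha\le1/m$ and
$I:=\int\phi\,\tau^{2+\alpha}\,d\|T\|$, which is finite because $\tau\le2$.
Multiply \eqref{e:level} by $\alpha\lambda^{\alpha-1}$ and integrate over
$\lambda>\lambda_0$. By Fubini's theorem,
\[
\int\phi\,\tau^2\big((\tau/2)^\alpha-\lambda_0^\alpha\big)_+\,d\|T\|
\le\frac{C\alpha}{1+\alpha}\int\phi\,\tau\,(\tau/c)^{1+\alpha}\,d\|T\|
+\frac{C\alpha}{2/m-\alpha}\,E\lambda_0^\alpha
\Big(\frac E{\lambda_0^2}\Big)^{1/m}.
\]
As $E\le\lambda_0^2$, it follows that
$\frac12I\le C\alpha I+CE\lambda_0^\alpha$, with $C$ independent of $\alpha$.
Choose $\alpha$ so that $C\alpha\le\frac14$ and set $p:=1+\alpha/2$. Then
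$I\le CE(E+\bA^2)^{p-1}$, which is the first inequality in \eqref{e:tilt}. The
second holds because $E^{2-p}\le(E+\bA^2)^{2-p}$.\qed

\subsection{Proof of Theorem~\ref{t:Lp}}
Consider the measure $\nu(U):=\int_{U\times\R^n}\tau^{2p}\,d\|T\|$ on $B_2$. By
H\"older's inequality,
\begin{equation}\label{e:holder}
\be(U)^p\le\nu(U)\,\big(Q|U|+\be(U)\big)^{p-1}
\qquad\text{for Borel }U\subset B_2 .
\end{equation}
Take $U=B_s(y)$, divide by $|B_s|^p$ and let $s\downarrow0$. For a.e.\
$y\in B_2$ we get $\bd(y)^p\le(Q+\bd(y))^{p-1}\,\nu'(y)$, where $\nu'$ is the
density of the absolutely continuous part of $\nu$. Hence
\[
\int_{\{\bd\le1\}\cap B_2}\bd^{\,p}\le(Q+1)^{p-1}\nu(B_2),
\]
and \eqref{e:Lp} follows from \eqref{e:tilt}. For \eqref{e:strong}, insert
$\nu(U)\le C(E+\bA^2)^p$ and $\be(U)\le CE$ in the right hand side of
\eqref{e:holder} and take $p$-th roots.\qed

\section{The strong approximation: proof of Theorem~\ref{t:approx}}

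By scaling, let $x=0$ and $r=1$. If $E=0$, Proposition~\ref{p:lip} gives
$K=B_3$ and a constant map $f$, and all the claims hold. Otherwise set
$\beta:=\gamma/(m+2)$ and $\lambda:=E^\beta$. For small $\varepsilon$ we have
$\lambda\le\frac1{20}$ and $E\le\lambda^{m+2}$. Let $f$ and $K$ be given by
Proposition~\ref{p:lip}; we show that their restrictions to $B_1$ have the
required properties. The identity $\bG_f=T$ on $K\times\R^n$ and \eqref{e:a1}
are part of that proposition.

Each point of $B_1\setminus K$ is the center of a ball $B$ with
$\be(B)>\lambda^2|B|$. Its radius is at most $4(E/\lambda^2)^{1/m}\le1$, so
$B\subset B_2$. The function $t\mapsto t^p(Q+t)^{1-p}$ is increasing, so
\eqref{e:holder} gives $\lambda^{2p}|B|\le C\nu(B)$. By the weak $L^1$ bound for
the maximal function of $\nu$ and by \eqref{e:tilt},
\[
|B_1\setminus K|\le C\lambda^{-2p}\nu(B_2)
\le CE^{p(\gamma-2\beta)}(E+\bA^2)\le CE^\beta(E+\bA^2),
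\]
where we used $\gamma\ge3\beta$. This is \eqref{e:a2}.

We also know that $|B_1\setminus K|\le CE^{1-2\beta}$, and
$\gamma(1-2\beta)\ge\beta$. Thus \eqref{e:strong} gives
$\be(B_1\setminus K)\le CE^\beta(E+\bA^2)$. Finally, for $s\le1$ we apply
\eqref{e:taylor} on $B_s\cap K$ and use Proposition~\ref{p:lip}(ii), (iii):
\[
\Big|\be(B_s)-\frac12\int_{B_s}|Df|^2\Big|
\le C\lambda^2\int_{B_1}|Df|^2+\be(B_1\setminus K)+C|B_1\setminus K|
\le CE^\beta(E+\bA^2).
\]
This is \eqref{e:a3}.\qed

\end{document}
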